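\documentclass[journal]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Psrc}{\mathbb P_{\rm src}}
\newcommand{\Esrc}{\mathbb E_{\rm src}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\lbar}{\overline\ell}
\newcommand{\cT}{c_{\rm T}}

\title{A Short Proof of the First-Order Entropy Law for Canonical T-Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_N$ consist of $N$ independent letters drawn from a strictly positive law of entropy $h$ on a finite alphabet. We give a short, elementary proof of Sch\"urmann's theorem that its canonical T-complexity obeys
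\begin{equation*}
 \frac{\cT(W_N)}{e^{-\gamma}hN/\log N}\longrightarrow1
\end{equation*}
in probability and in every $L^r$, $1\le r<\infty$. The constant comes from a deterministic estimate of Mertens type for the mean codeword length. The finite block is handled by one inequality: its parsing law is at most a power of $N$ times the law of an ideal chain. The same argument bounds the relative error by $O(\log\log N/\log N)$ outside an event of superpolynomially small probability, and so also gives almost-sure convergence.
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

T-decomposition reads a word from right to left while building a prefix code, and T-complexity is a weighted count of its steps \cite{Titchener1996,NicolescuTitchener1998,TitchenerEtAl2005}. Its largest values are studied in \cite{SpeidelGulliver2012,ClarkTeutsch2015}, its links with necklaces and irreducible polynomials in \cite{GulliverEtAl2008,Rebenich2016}, and models for its value on random words in \cite{HamanoYamamoto2009,GulliverSpeidel2012}.

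Sch\"urmann \cite{Schurmann2026} proved the first-order law for i.i.d.\ sources; his is the only earlier proof we know. It has two long parts. One finds the mean codeword length of an ideal random chain by comparing a nonlinear recursion for exponential series with its linearization. The other passes to a block of fixed length through a boundary chain, a Doob transform, and a uniform renewal theorem. We keep the ideal chain and replace both parts. Truncating a formal logarithm determines the mean length of \emph{any} code built in $n$ steps whose codewords all have probability at most $n^{-1+o(1)}$, and a union bound shows that the chain reaches such codes. The failure probabilities are so small that a crude comparison of path probabilities carries the result over to the source.

Fix a finite alphabet $\A$ with at least two letters and a probability vector $\mathbf p=(p_a)_{a\in\A}$ with positive entries. The \emph{weight} of a word $w=w_1\cdots w_n$ is $\mu(w):=p_{w_1}\cdots p_{w_n}$, and $W_N$ is a random word with $\Psrc\{W_N=w\}=\mu(w)$ for $w\in\A^N$. With natural logarithms and Euler's constant $\gamma$, put
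\begin{gather*}
 h:=-\sum_{a\in\A}p_a\log p_a,\qquad
 L_N:=\frac{e^\gamma}{h}\log N,\\
 \kappa_N:=\frac N{L_N}=e^{-\gamma}h\frac N{\log N},\qquad
 \varepsilon_N:=\frac{\log\log N}{\log N}.
\end{gather*}
An event depending on $N$ is \emph{negligible} if its probability is $O(N^{-c})$ for every fixed $c>0$.

\begin{theorem}[First-order law]\label{thm:main}
The canonical T-complexity of Definition~\ref{def:recovery} satisfies $\cT(W_N)/\kappa_N\to1$ in probability, and
\begin{equation}\label{eq:main-moments}
 \Esrc\left|\frac{\cT(W_N)}{\kappa_N}-1\right|^r\longrightarrow0
 \qquad(1\le r<\infty).
\end{equation}
Moreover, for a constant $K_0$ depending only on $\mathbf p$, the event
\begin{equation}\label{eq:main-rate}
 \left|\frac{\cT(W_N)}{\kappa_N}-1\right|>K_0\varepsilon_N
\end{equation}
is negligible. If the $W_N$ are the initial blocks of one source sequence, the convergence is almost sure.
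\end{theorem}

The first sentence is \cite[Theorem~I.1]{Schurmann2026}. The rate, the concentration bound, and the almost-sure limit are left open in \cite[Sec.~VI]{Schurmann2026}.

Throughout, $N$ is sufficiently large and $\rho:=\max_ap_a<1$. Thus $\mu(w)\le\rho^{|w|}$, and the words of any one length have total weight one. The letter $K$ and the symbol $O$ denote constants that depend only on $\mathbf p$ and on fixed exponents, never on a word or a sample path. Section~\ref{sec:deterministic} contains the estimates valid for all prescriptions. Section~\ref{sec:ideal} applies them to the ideal chain, Section~\ref{sec:transfer} compares that chain with the source, and Section~\ref{sec:proof} deduces the theorem. No result of \cite{Schurmann2026} is assumed.

\section{Canonical recovery and deterministic product bounds}\label{sec:deterministic}

The T-augmentation of a finite prefix code $C\subset\A^+$ at $u\in C$, with copy factor $k\ge1$, is
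\begin{equation*}
 C[u,k]:=\{u^iv:v\in C\setminus\{u\},\ 0\le i\le k\}\cup\{u^{k+1}\}.
\end{equation*}
As sequences of $C$-codewords, no listed element is an initial segment of another. Since $C$ is a prefix code, the listed words are therefore distinct and again form a prefix code.

A \emph{prescription} is a list $((u_1,k_1),\ldots,(u_n,k_n))$ with $u_j\in C_{j-1}$ and $k_j\ge1$, where $C_0:=\A$ and $C_j:=C_{j-1}[u_j,k_j]$. For any prescription write $\ell_j:=|u_j|$, $q_j:=\mu(u_j)$, and
\begin{align*}
 G_n&:=1+\sum_{j=1}^nk_j\ell_j,&
 T_n&:=\sum_{j=1}^n\log_2(k_j+1),\\
 \lbar_n&:=\sum_{v\in C_n}\mu(v)|v|,&
 \theta_n&:=\max_{v\in C_n}\mu(v).
\end{align*}
The following definition is the one in \cite[Definition~II.2]{Schurmann2026}.

\begin{definition}[Recovery and T-complexity]\label{def:recovery}
Given $w\in\A^+$, begin with $C=\A$. If the factorization of $w$ over $C$ has more than one factor, let $u,s$ be its last two factors, in that order, and take the largest $k$ for which it ends with $k$ factors $u$ followed by the final factor $s$. Output $(u,k)$ and repeat with $C[u,k]$ in place of $C$. When $w$ is a single codeword, the output is a prescription $\pi_T(w)$, with $m$ pairs say, and $\cT(w):=T_m$.
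\end{definition}

The next two lemmas are known; compare \cite{TitchenerEtAl2005} and \cite[Propositions~II.4 and~III.3]{Schurmann2026}.

\begin{lemma}[Recovery invariants]\label{lem:recovery}
Recovery is well defined and terminates. If $a$ is the last letter of $w$, then
\begin{equation}\label{eq:spelling}
 w=u_m^{k_m}\cdots u_1^{k_1}a,\qquad\text{so that }G_m=|w|.
\end{equation}
In any prescription, $u_j\notin C_n$ for $n\ge j$. In particular, the $u_j$ are distinct.
\end{lemma}

\begin{proof}
By maximality of $k$, the list of factors preceding $u^ks$ does not end in $u$. It thus splits into blocks $u^iv$ with $i\ge0$ and $v\in C\setminus\{u\}$. Dividing $i$ by $k+1$ factors each block over $C[u,k]$. Also $u^ks\in C[u,k]$, whether or not $s=u$. So $w$ factors over the new code, and its last factor grows from $s$ to $u^ks$. This gives termination and \eqref{eq:spelling}.

Each word of $C$ is a prefix of a word of $C[u,k]$. Hence, for $n\ge j$, the prefix code $C_n$ contains a word beginning with $u_j^{k_j+1}$, and cannot contain $u_j$.
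\end{proof}

Take commuting variables $(x_a)_{a\in\A}$, and write $x^w:=x_{w_1}\cdots x_{w_{|w|}}$ and $S_n:=\sum_{v\in C_n}x^v$.

\begin{lemma}[Product identities]\label{lem:product}
Every prescription satisfies
\begin{align}
 1-S_n&=(1-S_0)\prod_{j=1}^n\frac{1-(x^{u_j})^{k_j+1}}{1-x^{u_j}},
 \label{eq:S-product}\\
 \sum_{v\in C_n}\mu(v)z^{|v|}
 &=1+(z-1)\prod_{j=1}^n\sum_{i=0}^{k_j}(q_jz^{\ell_j})^i.
 \label{eq:z-product}
\end{align}
In particular, $\sum_{v\in C_n}\mu(v)=1$, and
\begin{equation}\label{eq:mean-product}
 \lbar_n=\prod_{j=1}^n\frac{1-q_j^{k_j+1}}{1-q_j}
\end{equation}
is increasing in $n$.
\end{lemma}

\begin{proof}
With $y=x^{u_j}$ and $g=1+y+\cdots+y^{k_j}$, we have $S_j=(S_{j-1}-y)g+y^{k_j+1}$, that is, $1-S_j=(1-S_{j-1})g$. This proves \eqref{eq:S-product}. Substitute $x_a=zp_a$ to get \eqref{eq:z-product}, and take the value and the derivative at $z=1$.
\end{proof}

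The following variant of \cite[Lemma~III.1]{Schurmann2026} will control the copy factors, the sampled lengths, and the passage to the source.

\begin{lemma}[Polynomial envelope]\label{lem:envelope}
Put $z_N:=e^{1/\log N}$ and $y_j:=q_jz_N^{\ell_j}$. There is a constant $B>0$ such that every prescription with $n\le N$ pairs has $q_j\le y_j<1$ and
\begin{equation}\label{eq:envelope}
 \prod_{j=1}^n(1-y_j)^{-1}\le N^B.
\end{equation}
\end{lemma}

\begin{proof}
For large $N$ we have $z_N\le\rho^{-1/2}$, so $y_j\le\rho^{\ell_j/2}\le\sqrt\rho$. Let $R:=2\log N/\log(1/\rho)$. If $\ell_j>R$, then $y_j\le1/N$. The $u_j$ of length at most $R$ are distinct, so their total weight is at most $R$. Hence
\begin{equation*}
 \sum_{j=1}^ny_j\le1+Rz_N^R=O(\log N).
\end{equation*}
Now use $-\log(1-y_j)\le y_j/(1-\sqrt\rho)$.
\end{proof}

Euler's constant enters through the finite sum
\begin{equation*}
 \Lambda(\delta):=\sum_{w\in\A^+:\ \mu(w)>\delta}\frac{\mu(w)}{|w|},
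 \qquad0<\delta<1.
\end{equation*}
This is a harmonic renewal function, whose asymptotics are classical \cite{GreenwoodEtAl1982}. Our case has a direct proof.

\begin{lemma}[Harmonic sum]\label{lem:harmonic}
For $t\ge1$,
\begin{equation*}
 \Lambda(e^{-t})=\log(t/h)+\gamma+O(1/t).
\end{equation*}
\end{lemma}

\begin{proof}
For independent letters $X_i$ of law $\mathbf p$, let $\Sigma_r:=-\log\mu(X_1\cdots X_r)$ and $\nu:=\min\{r:\Sigma_r\ge t\}$. The steps of this random walk have mean $h$ and lie between two positive constants. So $\nu/t$ also lies between two positive constants, and $\Sigma_\nu=t+O(1)$. The words of length $r$ and weight above $e^{-t}$ have total weight $\Psrc\{\nu>r\}$. Therefore
\begin{equation*}
 \Lambda(e^{-t})=\Esrc\sum_{1\le r<\nu}\frac1r
 =\Esrc\log\nu+\gamma+O(1/t).
\end{equation*}
For the bounded stopping time $\nu$, Wald's identities say that $\Sigma_\nu-h\nu$ has mean zero and variance $\operatorname{Var}(\Sigma_1)\Esrc\nu=O(t)$. Thus $V:=h\nu/t-1$ satisfies $\Esrc V=O(1/t)$ and $\Esrc V^2=O(1/t)$. Since $1+V$ is bounded away from zero, $\log\nu=\log(t/h)+V+O(V^2)$, and the claim follows.
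\end{proof}

The main step is to show that $\log\lbar_n$ is close to $\Lambda(\delta)$. We treat \eqref{eq:mean-product} as a partial Euler product and truncate its logarithm, as one does for Mertens' formula in function fields \cite{Rosen1999}. The sign of the coefficients of such a logarithm is also used in \cite[Lemma~II.7]{Schurmann2026}, to count selected words of a given length. Here we truncate by weight, which gives bounds in both directions.

\begin{proposition}[Mertens-type bounds]\label{prop:mertens}
For every prescription with $n$ pairs and every $0<\delta<1$,
\begin{align}
 \log\lbar_n&\le\Lambda(\delta)+Kn\delta,\label{eq:upper}\\
 \log\lbar_n&\ge\Lambda(\delta)-K\delta^{1/4}
 \qquad\text{if }\theta_n\le\delta.\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
The formal logarithm of \eqref{eq:S-product} reads
\begin{equation*}
 \sum_{r\ge1}\frac{S_0^r-S_n^r}r
 =\sum_{j=1}^n\sum_{r\ge1}\frac{(x^{u_j})^r-(x^{u_j})^{(k_j+1)r}}r.
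\end{equation*}
On both sides, keep only the finitely many monomials whose value at $x=\mathbf p$ exceeds $\delta$, with their coefficients, and then set $x=\mathbf p$.

The series $\sum_rS_0^r/r=\sum_{w\in\A^+}x^w/|w|$ becomes $\Lambda(\delta)$. The series $\sum_rS_n^r/r$ becomes a number $\Delta\ge0$. If $\theta_n\le\delta$, none of its monomials is kept, so $\Delta=0$. Without truncation, the right side would evaluate to $\log\lbar_n$ by \eqref{eq:mean-product}. Restoring its discarded terms gives
\begin{equation}\label{eq:truncated}
 \log\lbar_n=\Lambda(\delta)-\Delta
 +\sum_{j=1}^n\tau(q_j)-\sum_{j=1}^n\tau(q_j^{k_j+1}),
\end{equation}
where, for $0<y\le\rho$,
\begin{equation*}
 0\le\tau(y):=\sum_{r\ge1:\ y^r\le\delta}\frac{y^r}r
 \le\frac{\min(y,\delta)}{1-\rho}.
\end{equation*}
The first sum in \eqref{eq:truncated} is at most $n\delta/(1-\rho)$, which proves \eqref{eq:upper}. For the second, use $\min(q_j^2,\delta)\le q_j^{3/2}\delta^{1/4}$ and the distinctness of the $u_j$:
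\begin{equation*}
 \sum_{j=1}^n\tau(q_j^{k_j+1})
 \le\frac{\delta^{1/4}}{1-\rho}\sum_{w\in\A^+}\mu(w)^{3/2}
 \le\frac{\delta^{1/4}}{1-\rho}\sum_{r\ge1}\rho^{r/2}.
\end{equation*}
This proves \eqref{eq:lower}.
\end{proof}

\section{Growth of the ideal chain}\label{sec:ideal}

The ideal chain of \cite[Sec.~III]{Schurmann2026} is an infinite random prescription. Let $\PP$ be its law and $\F_j$ the $\sigma$-field of its first $j$ pairs. Given $\F_{j-1}$, the chain selects $u_j=u\in C_{j-1}$ with probability $\mu(u)$, and then $k_j=k\ge1$ with probability $(1-q_j)q_j^{k-1}$. It therefore begins with a given prescription of $n$ pairs with probability
\begin{equation}\label{eq:path}
 \prod_{j=1}^n(1-q_j)q_j^{k_j}.
\end{equation}
As in \cite{Schurmann2026}, we split the length into three parts:
\begin{equation}\label{eq:split}
 G_n-1=\sum_{j=1}^n\lbar_{j-1}+D_n+M_n,
\end{equation}
where
\begin{equation*}
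 D_n:=\sum_{j=1}^n(k_j-1)\ell_j,\qquad
 M_n:=\sum_{j=1}^n(\ell_j-\lbar_{j-1}).
\end{equation*}

\begin{lemma}[Mean codeword length]\label{lem:mean}
There is a deterministic $n_0=O(N/(\log N)^2)$ such that, outside a negligible event,
\begin{equation*}
 \lbar_n=L_N\bigl(1+O(\varepsilon_N)\bigr)
 \qquad\text{for all }n_0\le n\le N.
\end{equation*}
\end{lemma}

\begin{proof}
Put
\begin{equation*}
 \delta:=\frac{(\log N)^5}N,\quad
 b:=\left\lceil\frac N{(\log N)^3}\right\rceil,\quad
 n_0:=b\lceil\log N\rceil.
\end{equation*}
Fix $n$ and condition on $\F_n$. At most $1/\delta$ words of $C_n$ have weight above $\delta$, and each stays in the code until it is selected. So all of them are selected within the next $b$ steps, except with probability at most
\begin{equation*}
 \delta^{-1}(1-\delta)^b\le Ne^{-(\log N)^2}.
\end{equation*}
A word of $C_{n+b}$ is either an unselected word of $C_n$ or a concatenation of two or more words of $C_n$. Outside the exceptional event, therefore,
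\begin{equation*}
 \theta_{n+b}\le\max(\delta,\theta_n^2).
\end{equation*}
Apply this at $n=0,b,\ldots,n_0-b$, starting from $\theta_0=\rho$. Outside a negligible event,
\begin{equation*}
 \theta_{n_0}\le\max\bigl(\delta,\rho^{2^{\lceil\log N\rceil}}\bigr)=\delta.
\end{equation*}
When this holds, Proposition~\ref{prop:mertens} gives, with $\delta':=1/(N\log N)$,
\begin{equation*}
 \Lambda(\delta)-K\delta^{1/4}\le\log\lbar_{n_0}
 \le\log\lbar_N\le\Lambda(\delta')+\frac K{\log N}.
\end{equation*}
Both $\log(1/\delta)$ and $\log(1/\delta')$ are $(1+O(\varepsilon_N))\log N$. By Lemma~\ref{lem:harmonic}, both ends of the display are $\log L_N+O(\varepsilon_N)$. Monotonicity of $\lbar_n$ finishes the proof.
\end{proof}

\begin{lemma}[Length fluctuations]\label{lem:fluctuations}
Outside a negligible event, $0\le D_n\le N^{2/3}$ and $|M_n|\le N^{2/3}$ for all $n\le N$.
\end{lemma}

\begin{proof}
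Both are Chernoff bounds. In the notation of Lemma~\ref{lem:envelope},
\begin{equation*}
 \EE\bigl[(1-y_j)z_N^{(k_j-1)\ell_j}\bigm|\F_{j-1},u_j\bigr]=1-q_j\le1.
\end{equation*}
By successive conditioning, $z_N^{D_N}\prod_{j\le N}(1-y_j)$ has mean at most one. Hence $\EE z_N^{D_N}\le N^B$ by \eqref{eq:envelope}, and
\begin{equation*}
 \PP\{D_N>N^{2/3}\}\le N^B\exp(-N^{2/3}/\log N).
\end{equation*}
As $0\le D_n\le D_N$, this proves the first bound.

For $j\le N$, \eqref{eq:z-product} and \eqref{eq:envelope} give
\begin{equation*}
 \EE[z_N^{\ell_j}\mid\F_{j-1}]\le1+(z_N-1)N^B\le N^{B+1}.
\end{equation*}
Let $Y_j:=\ell_j/(\log N)^2$, so that $e^{Y_j}=(z_N^{\ell_j})^{1/\log N}$. By Jensen's inequality, $\EE[e^{Y_j}\mid\F_{j-1}]\le K:=e^{B+1}$. The exponential series shows that $e^{sy}\le1+sy+s^2e^y$ for $y\ge0$ and $|s|\le1$. Thus
\begin{equation*}
 \EE[e^{sY_j}\mid\F_{j-1}]
 \le\exp\bigl(s\,\EE[Y_j\mid\F_{j-1}]+Ks^2\bigr).
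\end{equation*}
Since $\EE[\ell_j\mid\F_{j-1}]=\lbar_{j-1}$, successive conditioning yields $\EE\exp(sM_n/(\log N)^2)\le e^{Kns^2}$. Taking $s=\pm N^{-1/2}$,
\begin{equation*}
 \PP\{|M_n|>N^{2/3}\}\le2\exp\bigl(K-N^{1/6}/(\log N)^2\bigr).
\end{equation*}
A union bound over $n\le N$ proves the second bound.
\end{proof}

\begin{proposition}[Ideal growth law]\label{prop:growth}
Outside a negligible event, for all $n\le N$,
\begin{align}
 G_n&=nL_N\bigl(1+O(\varepsilon_N)\bigr)+O(N/\log N),\label{eq:G}\\
 T_n&=n+O(N^{2/3}).\label{eq:T}
\end{align}
\end{proposition}

\begin{proof}
Insert Lemmas~\ref{lem:mean} and~\ref{lem:fluctuations} in \eqref{eq:split}. For $j\le n_0$ we have $0\le\lbar_{j-1}\le\lbar_{n_0}=O(L_N)$, so replacing these terms by $L_N$ costs $O(n_0L_N)=O(N/\log N)$. This proves \eqref{eq:G}. Since $1\le\log_2(k+1)\le k$ for $k\ge1$, we have $n\le T_n\le n+D_n$, which proves \eqref{eq:T}.
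\end{proof}

\section{Finite-block transfer}\label{sec:transfer}

Let $\mathcal P_N$ be the set of prescriptions with $G_m=N$, where $m$ denotes the number of pairs. Each has $m<N$, and $\pi_T(W_N)\in\mathcal P_N$ by \eqref{eq:spelling}. We impose the exact length at the price of a polynomial factor, a device familiar from the Poisson approximation for balls in bins \cite[Sec.~5.4]{MitzenmacherUpfal2005}.

\begin{lemma}[Polynomial domination]\label{lem:transfer}
For $\mathcal E\subset\mathcal P_N$, let $[\mathcal E]$ be the event that the ideal chain begins with a member of $\mathcal E$. Then
\begin{equation*}
 \Psrc\{\pi_T(W_N)\in\mathcal E\}\le N^B\,\PP([\mathcal E]).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\pi=((u_j,k_j))_{j\le m}\in\mathcal E$. If $\pi_T(W_N)=\pi$, then the first $N-1$ letters of $W_N$ spell $u_m^{k_m}\cdots u_1^{k_1}$. By \eqref{eq:envelope} and $q_j\le y_j$,
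\begin{equation*}
 \Psrc\{\pi_T(W_N)=\pi\}\le\prod_{j=1}^mq_j^{k_j}
 \le N^B\prod_{j=1}^m(1-q_j)q_j^{k_j}.
\end{equation*}
By \eqref{eq:path}, the last product is the probability that the chain begins with $\pi$. These events are disjoint for different $\pi\in\mathcal P_N$, because $G_n$ is strictly increasing. Now sum over $\pi\in\mathcal E$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Consider a path of the ideal chain outside the negligible event of Proposition~\ref{prop:growth}, and suppose that $G_m=N$ for some $m$. Then $m<N$, and \eqref{eq:G} gives $m=\kappa_N(1+O(\varepsilon_N))$. By \eqref{eq:T}, there is a constant $K_0$, depending only on $\mathbf p$, such that
\begin{equation}\label{eq:good}
 |T_m/\kappa_N-1|\le K_0\varepsilon_N.
\end{equation}
Let $\mathcal E$ consist of the members of $\mathcal P_N$ that violate \eqref{eq:good}. We have just shown that $[\mathcal E]$ is negligible. By Lemma~\ref{lem:transfer}, so is $\{\pi_T(W_N)\in\mathcal E\}$, which is the event \eqref{eq:main-rate}. Convergence in probability follows, and the Borel--Cantelli lemma gives almost-sure convergence.

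Finally, $0\le\cT(W_N)\le\sum_jk_j<N=L_N\kappa_N$. For fixed $r\ge1$, the expectation in \eqref{eq:main-moments} is therefore at most
\begin{equation*}
 (K_0\varepsilon_N)^r+(1+L_N)^r\,\Psrc\{\pi_T(W_N)\in\mathcal E\}
 =O(\varepsilon_N^r).
\end{equation*}
This completes the proof.\hfill$\square$

\section{Discussion}\label{sec:discussion}

The factor $e^{-\gamma}$ has the same origin as in Mertens' formula. A source word reaches weight $1/N$ after about $(\log N)/h$ letters. Once the codewords of much larger weight have been removed, \eqref{eq:truncated} identifies the logarithm of the mean codeword length with the harmonic sum up to that length. A step then consumes about $e^\gamma(\log N)/h$ letters on average.

The parser enters only through \eqref{eq:spelling}. Theorem~\ref{thm:main} therefore holds for any rule that assigns to each word a prescription spelling it in that way; minimality and the successor exclusion of \cite{Schurmann2026} play no role. On the other hand, Lemma~\ref{lem:transfer} is useful only for very unlikely events, and it does not reproduce the exact description of the finite-block law in \cite[Sec.~IV]{Schurmann2026}. We have not identified a second-order term, and we do not claim that the rate $\varepsilon_N$ is optimal.

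\section*{Use of Artificial Intelligence}

The proof and the text were produced by an AI system.

\end{document}
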